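\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}

\title[The realization problem for real places]{The realization problem for spaces of real places of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a negative solution to the problem of characterizing the compact Hausdorff spaces which are spaces of $\R$-places of fields: even in dimension one, they cannot be recognized from their rings of continuous functions by any infinitary sentence, nor by the absence of any additional structure described by such a sentence. We also prove that every locally connected, openly generated space of $\R$-places is metrizable.
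\end{abstract}

\maketitle

\section*{Introduction}

An \emph{$\R$-place} of a field $K$ is a place $\xi\colon K\to\Rb=\R\cup\{\infty\}$. It amounts to a valuation ring of $K$ together with an embedding of its residue field into $\R$. We regard $\Rb$ as a circle. The set $M(K)$ of all $\R$-places of $K$ is closed in $\Rb^K$, and so it is a compact Hausdorff space.

By a \emph{compactum} we mean a nonempty compact Hausdorff space. A compactum is \emph{realizable} if it is homeomorphic to $M(K)$ for some field $K$. The \emph{realization problem} asks for a characterization of the realizable compacta. It is stated as an open problem in \cite[Sec. 7.1]{Go} and in the introduction of \cite{KK}; see \cite{BG} for background.

For spaces of orderings, the corresponding problem was solved by Craven: they are exactly the Boolean spaces \cite{Cr}. Osiak proved that Boolean spaces are also spaces of $\R$-places \cite{Os}. Efrat and Osiak proved that realizability is preserved by closed subspaces, finite disjoint unions and products with Boolean spaces \cite{EO}. The dimension theory of $M(\R(x,y))$ is studied in \cite{BKKMP}.

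Our main purpose is to show that the realization problem has no answer in the style of Craven's theorem, however complicated the conditions are allowed to be.

This requires a precise meaning for the word ``characterization''. A compactum $X$ is determined by the $\R$-algebra $C(X)$ of continuous real functions, in which one can interpret the lattice of zero sets of $X$. We allow all conditions on $C(X)$ which can be written in the logic $\LL_{\infty\infty}$. Thus, we may take conjunctions of arbitrary sets of conditions, and quantify over families of functions, or of zero sets, of any prescribed cardinality. Being Boolean, connected or metrizable, and having a given dimension or weight, are conditions of this kind.

Section 1 collects some facts on families of $\R$-places. In Section 2, we attach a one-dimensional compactum $X_\la(G)$ to every graph $G$ and every cardinal $\la$ of uncountable cofinality. In Section 3, we translate the realizability of these spaces into combinatorics.\medskip

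\noindent{\bf Theorem \ref{criterion}. }{\it Let $\la$ be a regular uncountable cardinal. Then, $X_\la(G)$ is realizable if and only if $G$ has an orientation in which all out-degrees are less than $\la$.}\medskip

Section 4 contains the two main results, both proved in ZFC. The first one rules out any axiomatization of the realizable compacta.\medskip

\noindent{\bf Theorem \ref{main1}. }{\it For every regular uncountable cardinal $\la$, there are one-dimensional compacta $X,Y$ and an $\LL_{\infty\la}$-elementary embedding $C(X)\hookrightarrow C(Y)$, such that $X$ is realizable and $Y$ is not.}\medskip

The second one rules out any complete system of obstructions, even if an obstruction may involve auxiliary objects of unbounded size.\medskip

\noindent{\bf Theorem \ref{main2}. }{\it Let $\Theta$ be a sentence of $\LL_{\infty\infty}$ in the language of $\R$-algebras, enlarged by arbitrary new sorts and symbols. Suppose that $C(Y)$ expands to a model of $\Theta$ for every non-realizable one-dimensional compactum $Y$. Then, $C(X)$ expands to a model of $\Theta$ for some realizable one-dimensional compactum $X$.}\medskip

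In contrast, realizability is equivalent to the \emph{existence} of some additional structure on $C(X)$, namely the field itself (Proposition \ref{projective}). Hence, it is an existential second-order property of $C(X)$ which is not a universal second-order property, not even over $\LL_{\infty\infty}$.

The closest earlier results of this type concern real spectra of rings, and are due to Mellor and Tressl \cite{MT} and to Wehrung \cite{We1,We2}. The form of our two statements is taken from Wehrung's work. So is the general idea of playing objects with small supports against a free set argument. The spaces, the fields and the obstruction used here are specific to $\R$-places, and the proofs do not depend on these papers.

Our theorems do not exclude criteria which quantify over arbitrary closed subsets, or criteria for restricted classes of compacta. Section 5 deals with one such class, which contains spaces of arbitrarily large weight.\medskip

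\noindent{\bf Theorem \ref{metrization}. }{\it Every realizable compactum which is locally connected and openly generated is metrizable.}\medskip

In dimension one, this leads to a complete answer for this class (Corollary \ref{curves}).

\section{Families of $\R$-places}

We refer to \cite[Sec. 1]{BKKMP} for the description of $M(K)$ as a closed subspace of $\Rb^K$, and for the fact that this gives the usual topology. The only other result on $M(K)$ that we need is the following one.

\begin{theorem}\cite{EO}\label{closed}
Every nonempty closed subspace of a realizable compactum is realizable.
\end{theorem}

Thus, a compactum $X$ is realizable if and only if there is a continuous injection $X\to M(K)$, $x\mapsto\xi_x$, for some field $K$. Given such an injection, every $f\in K$ determines a continuous function
$$
X\longrightarrow\Rb,\qquad x\longmapsto f(x):=\xi_x(f).
$$
Different elements of $K$ may determine the same function. We say that $f$ is \emph{finite} on a subset of $X$ if it does not take the value $\infty$ there.

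\begin{lemma}\label{separate}
Let $x\ne y$ be two points of $M(K)$. There exists $f\in K$, finite on $M(K)$, such that $f(x)<0<f(y)$.
\end{lemma}

\begin{proof}
Take $h\in K$ with $h(x)\ne h(y)$. The mapping
\begin{equation}\label{circle}
\Rb\longrightarrow\R^2,\qquad r\longmapsto\left(\frac1{1+r^2},\frac r{1+r^2}\right)
\end{equation}
is a homeomorphism onto a circle. Hence, $1/(1+h^2)$ and $h/(1+h^2)$ are finite on $M(K)$, and one of them takes different values at $x$ and $y$. It suffices to subtract a rational number from it and to adjust the sign.
\end{proof}

Our places will come from lexicographic valuations on polynomial rings. Let $F$ be a field, $J$ a totally ordered set and $t=(t_j)_{j\in J}$ a family of indeterminates. For $a\in F^J$, every nonzero $f\in F[t]$ has an expansion
$$
f=\sum\nolimits_m c_m(t-a)^m,\qquad c_m\in F.
$$
Let $\omega_a(f)$ be the least $m$ with $c_m\ne0$, in the lexicographically ordered group $\Z^{(J)}$. This is a valuation with residue field $F$. Its place $\zeta_a\colon F(t)\to F\cup\{\infty\}$ sends $f/f'$ to $0$ if $\omega_a(f)>\omega_a(f')$, to $\infty$ if $\omega_a(f)<\omega_a(f')$, and to the quotient of the two initial coefficients otherwise. The next lemma is immediate from this description.

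\begin{lemma}\label{lex}
We have $\zeta_a(t_j)=a_j$ for all $j\in J$. Let $F_0\subset F$ be a subfield, $J_0\subset J$ a subset, and $r\in F_0(t_j\mid j\in J_0)$.
\begin{enumerate}
\item The value $\zeta_a(r)$ depends only on $r$ and $(a_j)_{j\in J_0}$.
\item If $a_j\in F_0$ for all $j\in J_0$, then $\zeta_a(r)\in F_0\cup\{\infty\}$.
\end{enumerate}
\end{lemma}

Take $F=\R(u)$, for a further indeterminate $u$. For $a\in F^J$ and $s\in\R$, we compose $\zeta_a$ with evaluation at $u=s$, and restrict to $\R(t)$. We obtain an $\R$-place
\begin{equation}\label{xi}
\xi_{a,s}\colon\R(t)\longrightarrow\Rb,\qquad r\longmapsto\zeta_a(r)(s),
\end{equation}
where $\infty(s)=\infty$. For fixed $a$ and $r$, this value is a continuous function of $s$.

\section{Compacta attached to graphs}

Let $I=[0,1]$, let $D=\{0,1\}^{\N}$ be the Cantor set, and fix a continuous surjection $g\colon D\to I$.

Let $G=(A,E)$ be a graph; that is, $A$ is a nonempty set and $E$ is a set of two-element subsets of $A$. Consider the topological sum
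$$
T=\{*\}\ \sqcup\ \bigsqcup\nolimits_{\al\in A}I_\al\ \sqcup\ \bigsqcup\nolimits_{e\in E}D^e,
$$
where each $I_\al$ is a copy of $I$. For $e=\{\al,\be\}$, a point $c\in D^e$ has two coordinates $c_\al,c_\be\in D$.

\subsection{Supports}
For $S\subset A$, let $T_S\subset T$ be the union of $\{*\}$, the intervals $I_\al$ with $\al\in S$, and the sets $D^e$ with $e\subset S$. We define a continuous retraction
$$
\rho_S\colon T\longrightarrow T_S,\qquad
\rho_S(z)=\begin{cases}
z,&\mbox{ if }z\in T_S,\\
g(z_\al)\in I_\al,&\mbox{ if }z\in D^e\mbox{ and }e\cap S=\{\al\},\\
*,&\mbox{ otherwise}.
\end{cases}
$$
If $S\subset S'$, then $\rho_S\circ\rho_{S'}=\rho_S$.

Let $C_b(T)$ be the Banach algebra of bounded continuous real functions on $T$, and let
$$
R_S=\left\{\varphi\in C_b(T)\mid\varphi=\varphi\circ\rho_S\right\}.
$$
If $\varphi\in R_S$, we say that $S$ is a \emph{support} of $\varphi$. The closed subalgebras $R_S$ increase with $S$. Restriction to $T_S$ is an isometric isomorphism from $R_S$ onto $C_b(T_S)$. Thus, the spectrum of $R_S$ is the Stone--\v Cech compactification $\beta T_S$.

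\subsection{The spaces $X(G,\II)$}\mbox{}

\defn A \emph{support system} is a nonempty family $\II$ of nonempty subsets of $A$, such that the union of countably many members of $\II$ is always contained in a member of $\II$.\medskip

For a support system $\II$, the union $R(\II)=\bigcup_{S\in\II}R_S$ is a closed unital subalgebra of $C_b(T)$. Let $X(G,\II)$ be its spectrum. There is a continuous mapping with dense image
$$
\iota\colon T\longrightarrow X(G,\II),
$$
and composition with $\iota$ identifies $C(X(G,\II))$ with $R(\II)$.

If $\la$ has uncountable cofinality, the nonempty subsets of $A$ of cardinality less than $\la$ form a support system. We denote the corresponding compactum by $X_\la(G)$.

\begin{lemma}\label{dimone}
The compactum $X(G,\II)$ has covering dimension one.
\end{lemma}

\begin{proof}
Each $T_S$ is a metrizable space of dimension one, so that $\dim\beta T_S=1$. Our space is the inverse limit of the compacta $\beta T_S$, for $S\in\II$. Hence, its dimension is at most one (see \cite[Ch. 7]{En} for these facts). On the other hand, if $\al\in S\in\II$, then $R_S$ separates the points of $I_\al$. Thus, $\iota(I_\al)$ is an arc.
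\end{proof}

\section{Realizability and orientations}

An \emph{orientation} of $G$ is a choice of a \emph{head} $h(e)\in e$ for every edge $e$. The set of \emph{out-neighbours} of a vertex $\al$ is
$$
N(\al)=\left\{\be\in A\mid \{\al,\be\}\in E,\ h(\{\al,\be\})=\be\right\},
$$
and its cardinality is the \emph{out-degree} of $\al$. A subset $S\subset A$ is \emph{stable} if $N(\al)\subset S$ for all $\al\in S$.

\subsection{Construction of fields}

\begin{proposition}\label{construction}
Suppose that $G$ has an orientation for which every member of $\II$ is contained in a stable member of $\II$. Then, $X=X(G,\II)$ is realizable.
\end{proposition}

\begin{proof}
Discarding the non-stable members of $\II$ does not change $R(\II)$. Thus, we may assume that all members are stable. Define a continuous function $s\colon T\to I$ by
$$
s(*)=0,\qquad s(z)=z\ \mbox{ for }z\in I_\al,\qquad s(c)=g(c_{h(e)})\ \mbox{ for }c\in D^e.
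$$
If $S$ is stable and $e\cap S=\{\al\}$, then $h(e)=\al$. Therefore, for all $S\in\II$,
\begin{equation}\label{sinv}
\rho_S(z)\ne*\ \Longrightarrow\ s(\rho_S(z))=s(z).
\end{equation}

Let $J$ be the set of all locally constant mappings
$$
P\colon T\longrightarrow\R[u],\qquad z\longmapsto P_z,
$$
such that $P_*\in\R$ and $P=P\circ\rho_S$ for some $S\in\II$. Fix any total ordering of $J$, and let $K=\R(t_P\mid P\in J)$. With the notation of (\ref{xi}), every $z\in T$ determines an $\R$-place of $K$:
$$
\xi_z=\xi_{a(z),s(z)},\qquad a(z)=(P_z)_{P\in J}.
$$

Take $r\in K$. It involves finitely many indeterminates $t_P$, and there is a single $S\in\II$ such that $P=P\circ\rho_S$ for all of them. By Lemma \ref{lex}(1), the mapping
$$
T\longrightarrow\R(u)\cup\{\infty\},\qquad z\longmapsto\zeta_{a(z)}(r)
$$
is locally constant, and it takes the same value at $z$ and at $\rho_S(z)$. In particular, $z\mapsto\xi_z(r)$ is continuous. Moreover,
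$$
\xi_z(r)=\xi_{\rho_S(z)}(r)\qquad\mbox{for all }z\in T.
$$
Indeed, if $\rho_S(z)\ne*$, this follows from (\ref{sinv}). If $\rho_S(z)=*$, then Lemma \ref{lex}(2) shows that $\zeta_{a(z)}(r)=\zeta_{a(*)}(r)$ lies in $\Rb$, so that the point at which it is evaluated is irrelevant.

Hence, after composition with (\ref{circle}), both coordinates of $z\mapsto\xi_z(r)$ belong to $R_S$. Since $\iota(T)$ is dense in $X$, there is a continuous function $\tilde r\colon X\to\Rb$ with $\tilde r(\iota(z))=\xi_z(r)$ for all $z$. Together, these functions define a continuous mapping $X\to\Rb^K$. It sends the dense set $\iota(T)$ into the closed set $M(K)$, so that it takes values in $M(K)$.

By Theorem \ref{closed}, it remains to show that this mapping is injective. Take $S\in\II$, $\varphi\in R_S$ and $\epsilon>0$. We define $P$ on $T_S$ as follows. Let $P_*=\varphi(*)$. On each $I_\al$, let $P$ be a fixed polynomial which approximates $\varphi$ within $\epsilon$. On each $D^e$, let $P$ be a locally constant real function which approximates $\varphi$ within $\epsilon$. Composition with $\rho_S$ extends $P$ to an element of $J$. The functions $\varphi$ and $z\mapsto\xi_z(t_P)=P_z(s(z))$ are both invariant under $\rho_S$, and they differ by at most $\epsilon$ on $T_S$. Hence, $\varphi$ and $\tilde t_P$ differ by at most $\epsilon$ on $X$. Since $C(X)$ separates points, so do the functions $\tilde t_P$.
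\end{proof}

\subsection{An obstruction to realizability}

\begin{proposition}\label{obstruction}
Suppose that $\II$ covers $A$ and $X=X(G,\II)$ is realizable. Then, $G$ has an orientation for which every set $N(\al)$ is contained in a member of $\II$.
\end{proposition}

\begin{proof}
Identify $X$ with some $M(K)$, and evaluate the elements of $K$ on $T$ through $\iota$. Since $\II$ covers $A$, the mapping $\iota$ is injective on each $I_\al$. By Lemma \ref{separate}, there exists $f_\al\in K$, finite on $X$, with opposite signs at the two ends of $I_\al$. As a continuous real function on $X$, it has a support $S_\al\in\II$. Necessarily $\al\in S_\al$, because $f_\al$ is not constant on $I_\al$.

We claim that every edge $e=\{\al,\be\}$ satisfies $\be\in S_\al$ or $\al\in S_\be$. Otherwise, we have
$$
f_\al(c)=F_\al(c_\al),\qquad f_\be(c)=F_\be(c_\be)\qquad\mbox{for all }c\in D^e,
$$
where $F_\al\colon D\to\R$ is the composition of $g$ with the restriction of $f_\al$ to $I_\al$, and similarly for $F_\be$.

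The zero set $V$ of $F_\al$ is not open. Indeed, $g(V)$ and $g(D\setminus V)$ are disjoint nonempty sets covering $I$, so that they cannot both be compact. Hence, there is a convergent sequence $a_n\to a$ in $D$ with $F_\al(a)=0$ and $F_\al(a_n)\ne0$. In the same way, there is a sequence $b_n\to b$ with $F_\be(b)=0$ and $F_\be(b_n)\ne0$. Then,
$$
(f_\al/f_\be)(a_n,b)=\infty,\qquad (f_\al/f_\be)(a,b_n)=0\qquad\mbox{for all }n.
$$
This contradicts the continuity of $f_\al/f_\be$ at $(a,b)$, and proves the claim.

Now, write each edge as $\{\al,\be\}$ with $\be\in S_\al$, and take $\be$ as its head. For this orientation, $N(\al)\subset S_\al$ for all $\al$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\la$ be a regular uncountable cardinal. Then, $X_\la(G)$ is realizable if and only if $G$ has an orientation in which all out-degrees are less than $\la$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{obstruction}. Conversely, take such an orientation and a set $S\subset A$ with $|S|<\la$. By adding all out-neighbours countably many times, we enlarge $S$ to a stable set. Its cardinality is less than $\la$, because $\la$ is regular and uncountable. Thus, Proposition \ref{construction} applies.
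\end{proof}

\defn For a cardinal $\la$ of uncountable cofinality, let $G_\la$ be the complete graph on the set $\la^+$, and let $Y_\la=X_\la(G_\la)$.\medskip

We shall need the next result for singular cardinals too. Its proof is the classical free set argument of Sierpi\'nski and Kuratowski.

\begin{corollary}\label{Y}
The compactum $Y_\la$ is not realizable.
\end{corollary}

\begin{proof}
Otherwise, Proposition \ref{obstruction} gives an orientation of $G_\la$ with all out-degrees less than $\la$. Take $B\subset\la^+$ of cardinality $\la$. The set $B\cup\bigcup_{\al\in B}N(\al)$ has cardinality $\la$, so that it omits some vertex $\be$. Then $B\subset N(\be)$, which is a contradiction.
\end{proof}

\section{Undefinability of the class of realizable compacta}

In the logic $\LL_{\kappa\la}$, one may form conjunctions and disjunctions of fewer than $\kappa$ formulas, and quantify over fewer than $\la$ variables at a time. Formulas have fewer than $\la$ free variables. The symbol $\infty$ in place of a cardinal means that sets of any size are allowed. We refer to \cite{Di} for the basic theory.

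\subsection{Infinitary axioms}

\begin{theorem}\label{main1}
For every regular uncountable cardinal $\la$, there are one-dimensional compacta $X,Y$ and an $\LL_{\infty\la}$-elementary embedding $C(X)\hookrightarrow C(Y)$, such that $X$ is realizable and $Y$ is not.
\end{theorem}

\begin{proof}
Let $\II$ be the family of all nonempty subsets of $\la\subset\la^+$ of cardinality less than $\la$. Take
$$
X=X(G_\la,\II),\qquad Y=Y_\la.
$$
Both spaces have dimension one by Lemma \ref{dimone}, and $Y$ is not realizable by Corollary \ref{Y}. Orient $G_\la$ by taking the smaller ordinal as the head of each edge. Since $\la$ is regular, every member of $\II$ is contained in an ordinal $\delta<\la$, which is a stable member of $\II$. By Proposition \ref{construction}, $X$ is realizable.

We have $C(X)\subset C(Y)$, as subalgebras of $C_b(T)$. Every permutation $\sigma$ of $\la^+$ acts on $T$ by relabelling, and induces an automorphism of $C(Y)$ which maps $R_S$ onto $R_{\sigma(S)}$. If $\sigma$ fixes $S$ pointwise, then $\rho_S\circ\sigma=\rho_S$, so that this automorphism is the identity on $R_S$.

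Let $\mathbf a$ be a tuple in $C(X)$ and $\mathbf b$ a tuple in $C(Y)$, both of length less than $\la$. By the regularity of $\la$, the tuple $\mathbf a$ lies in $R_S$ for some $S\in\II$, and $\mathbf b$ lies in $R_{S'}$ for some $S'\supset S$ with $|S'|<\la$. There is a permutation of $\la^+$ which fixes $S$ pointwise and maps $S'$ into $\la$. Hence, some automorphism of $C(Y)$ fixes $\mathbf a$ and moves $\mathbf b$ into $C(X)$.

Consequently, whenever $C(Y)$ satisfies a formula $\exists\mathbf y\,\psi(\mathbf a,\mathbf y)$ of $\LL_{\infty\la}$, there is a witness in $C(X)$. By induction on formulas (the Tarski--Vaught test), the inclusion is $\LL_{\infty\la}$-elementary.
\end{proof}

Every set of sentences of $\LL_{\infty\infty}$ is contained in $\LL_{\infty\la}$ for some regular uncountable $\la$. Therefore, no such set characterizes the algebras $C(X)$ with $X$ realizable. The same spaces show that no set of forbidden subspaces does so either.

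\begin{corollary}\label{small}
Let $\la$ be a regular uncountable cardinal. Every nonempty closed subspace of $Y_\la$ of weight less than $\la$ is realizable.
\end{corollary}

\begin{proof}
The points of such a subspace $Z$ are separated by fewer than $\la$ elements of $C(Y_\la)$, which have a common support $S$ with $0<|S|<\la$. Thus, $Z$ embeds in $\beta T_S=X(G',\{S\})$, where $G'$ is the complete graph on $S$. This space is realizable by Proposition \ref{construction}, because $S$ is stable for any orientation of $G'$. We conclude by Theorem \ref{closed}.
\end{proof}

\subsection{Obstructions given by additional structure}
An expansion of $C(Y_\la)$ need not be invariant under any permutation. We replace the symmetry argument by a L\"owenheim--Skolem argument at a singular cardinal.

\begin{theorem}\label{main2}
Let $\Theta$ be a sentence of $\LL_{\infty\infty}$ in the language of $\R$-algebras, enlarged by arbitrary new sorts and symbols. Suppose that $C(Y)$ expands to a model of $\Theta$ for every non-realizable one-dimensional compactum $Y$. Then, $C(X)$ expands to a model of $\Theta$ for some realizable one-dimensional compactum $X$.
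\end{theorem}

\begin{proof}
Take a regular uncountable cardinal $\theta$, larger than the size of the language, such that $\Theta\in\LL_{\theta\theta}$. Take a strong limit cardinal $\la>\theta$ of cofinality $\theta$, and an increasing sequence $(\la_i)_{i<\theta}$ of cardinals less than $\la$, with supremum $\la$.

By Lemma \ref{dimone} and Corollary \ref{Y}, the algebra $C(Y_\la)$ expands to a model $\mathfrak M$ of $\Theta$. Choose Skolem functions on $\mathfrak M$ for all subformulas of $\Theta$. Together with the operations of $\mathfrak M$, we obtain at most $\theta$ functions, each with fewer than $\theta$ arguments, such that every subset closed under them is a model of $\Theta$. We call the closure of a subset under these functions its \emph{hull}.

The hull of a set of cardinality $\nu$ has cardinality at most $2^{\nu+\theta}$. Also, $|R_S|\le2^{|S|+\aleph_0}$, because $T_S$ has a dense subset of cardinality at most $|S|+\aleph_0$. Since $\la$ is a strong limit, these bounds are less than $\la$ whenever $\nu<\la$ and $|S|<\la$.

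For each $\varphi\in C(Y_\la)$, fix a support $S(\varphi)$ of cardinality less than $\la$. We define increasing sequences $H_i\subset\mathfrak M$ and $S_i\subset\la^+$ by recursion on $i<\theta$. Let $H_i$ be the hull of $\bigcup_{k<i}R_{S_k}$, and let
$$
S_i=\{0\}\ \cup\ \bigcup_{k<i}S_k\ \cup\ \bigcup\left\{S(\varphi)\mid\varphi\in H_i\cap C(Y_\la),\ |S(\varphi)|\le\la_i\right\}.
$$
By induction, $|H_i|<\la$ and $|S_i|<\la$. Indeed, the unions over $k<i$ have fewer than $\operatorname{cf}(\la)$ terms, and the last union has cardinality at most $|H_i|\cdot\la_i$.

Since $\theta$ is regular, $H=\bigcup_{i<\theta}H_i$ is equal to its hull. Thus, $H$ is a model of $\Theta$. The family $\II=\{S_i\mid i<\theta\}$ is a support system, and we claim that
$$
H\cap C(Y_\la)=R(\II).
$$
One inclusion follows from $R_{S_i}\subset H_{i+1}$. For the other one, take $\varphi\in H\cap C(Y_\la)$. For $i$ large enough, we have $\varphi\in H_i$ and $|S(\varphi)|\le\la_i$. Then $S(\varphi)\subset S_i$, so that $\varphi\in R_{S_i}$.

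Therefore, $H$ is an expansion of $C(X)$, for the one-dimensional compactum $X=X(G_\la,\II)$. Define the rank of a vertex as the least $i$ such that it belongs to $S_i$, or as $\theta$ if there is no such $i$. Take as the head of each edge an end of minimal rank. All sets $S_i$ are stable for this orientation. By Proposition \ref{construction}, $X$ is realizable.
\end{proof}

The roles of realizable and non-realizable spaces in Theorem \ref{main2} cannot be interchanged.

\begin{proposition}\label{projective}
There is a first-order sentence, with one new sort, such that a compactum $X$ is realizable if and only if $C(X)$ expands to a model of it.
\end{proposition}

\begin{proof}
The new sort is a field $K$. We add two mappings $K\to C(X)$, which describe a continuous mapping $X\to\Rb^K$ through (\ref{circle}). This mapping takes values in $M(K)$ if and only if it gives the right values to $0$ and $1$, and the values of $(f,f',f+f')$ and $(f,f',ff')$ always lie in the closures in $\Rb^3$ of the graphs of addition and multiplication \cite[Sec. 1]{BKKMP}.

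These are closed semialgebraic conditions over $\Q$, so that they can be written as equations built from polynomials, $\max$ and $\min$. They are first-order in $C(X)$, where the nonnegative functions are the squares.

Finally, we require that for every $\varphi\in C(X)$ there exists $f\in K$, finite on $X$, with $|\varphi-f|\le1$. If $p,q$ are the two coordinates of $f$, this says that $p$ is invertible and $|p\varphi-q|\le p$. This requirement implies that $X\to M(K)$ is injective. Conversely, it holds for $X=M(K)$, by Lemma \ref{separate} and the Stone--Weierstrass theorem.
\end{proof}

\section{Openly generated spaces of $\R$-places}

\subsection{Systems of metrizable quotients}
Consider a family of continuous surjections $\pi_a\colon X\to B_a$ from a compactum $X$ onto metrizable compacta. We write $a\le b$ if $\pi_a$ factors through $\pi_b$.

\defn This family is a \emph{$\sigma$-system} if it satisfies the following conditions.
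\begin{enumerate}
\item Any two indices have an upper bound, and every element of $C(X)$ factors through some $\pi_a$.
\item Every sequence $a_0\le a_1\le\cdots$ has a \emph{limit}; that is, an index $a$ such that $\pi_a(x)=\pi_a(y)$ if and only if $\pi_{a_n}(x)=\pi_{a_n}(y)$ for all $n$.
\end{enumerate}
The compactum $X$ is \emph{openly generated} if it has a $\sigma$-system of open mappings.\medskip

These are the $\kappa$-metrizable compacta of Shchepin \cite{Sh}. They include all compact groups and all retracts of products of metrizable compacta.

In a $\sigma$-system, every countable set of indices has an upper bound. In the situation of (2), the preimages of the open subsets of the spaces $B_{a_n}$ form a base of $B_a$. A subset of $X$ is \emph{$a$-saturated} if it is a union of fibres of $\pi_a$.

The next three lemmas use standard arguments on inverse systems, which go back to Marde\v si\'c and Shchepin. We give proofs for completeness.

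\begin{lemma}\label{reflect}
Let $W\subset X$ be the union of a family of sets, each of them saturated for some index. Let $W_a$ be the union of the $a$-saturated members of the family. There are arbitrarily large indices $a$ such that $\pi_a(W_a)$ is dense in $\pi_a(W)$.
\end{lemma}

\begin{proof}
Start with any $a_0$. Given $a_n$, the space $\pi_{a_n}(W)$ is separable. Choose countably many members of the family whose union has dense image in it, and choose $a_{n+1}\ge a_n$ for which all of them are saturated. The limit $a$ of this sequence has the required property.
\end{proof}

\begin{lemma}\label{monotone}
If $X$ is locally connected, then the members of a $\sigma$-system on $X$ which have connected fibres form a $\sigma$-system.
\end{lemma}

\begin{proof}
A decreasing intersection of continua is a continuum. Hence, these members are closed under limits, and it suffices to find one of them above any given index $a$.

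Fix a countable base of $B_a$. Let $U,V$ be members of this base with $\overline U\subset V$. The components of $\pi_a^{-1}(V)$ are open, so that they cut $\pi_a^{-1}(\overline U)$ into finitely many disjoint closed sets. Choose a function in $C(X)$ which takes different constant values on these sets. Take $a'\ge a$ such that the functions chosen for all pairs $U,V$ factor through $\pi_{a'}$.

Let $\Phi$ be a fibre of $\pi_{a'}$, lying over $y\in B_a$. Take members $V_n$ of the base with $\overline V_{n+1}\subset V_n$ and $\bigcap_nV_n=\{y\}$. By construction, $\Phi$ lies in a single component of each $\pi_a^{-1}(V_n)$. The closures of these components decrease, and their intersection is a continuum lying between $\Phi$ and $\pi_a^{-1}(y)$. Therefore, for the limit of the sequence $a\le a'\le a''\le\cdots$, every fibre is a decreasing intersection of continua.
\end{proof}

\begin{lemma}\label{core}
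Let $X$ be locally connected, openly generated and not metrizable. Then, $X$ contains a continuum $Z$ which has a $\sigma$-system of open mappings, all of whose fibres are connected and have more than one point.
\end{lemma}

\begin{proof}
By Lemma \ref{monotone}, $X$ has a $\sigma$-system of open mappings with connected fibres. Apply Lemma \ref{reflect} to the family of all one-point fibres of all these mappings. Then, $\pi_a(W_a)$ is the set of points of $B_a$ with a single preimage. It is closed, because $\pi_a$ is open. Thus, $\pi_a(W)=\pi_a(W_a)$, so that $W=W_a$.

Since $X$ is not metrizable, $\pi_a$ has a fibre $Z$ with more than one point, and $Z\cap W=\emptyset$. For $b\ge a$, the restriction $Z\to\pi_b(Z)$ is open, because $Z$ is $b$-saturated. These restrictions form the required system.
\end{proof}

\subsection{A metrization theorem}

\begin{theorem}\label{metrization}
Every realizable compactum which is locally connected and openly generated is metrizable.
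\end{theorem}

\begin{proof}
Otherwise, some $M(K)$ contains a continuum $Z$ with a $\sigma$-system $\pi_a\colon Z\to B_a$ as in Lemma \ref{core}. By a \emph{fibre} we mean a fibre of any $\pi_a$. By Lemma \ref{separate}, we may fix $p\in K$ which is finite on $Z$ and takes both signs on it.

We say that a fibre $\Phi$ is \emph{blocking} if it satisfies
$$
f\in K,\ \ f\not\equiv0\mbox{ on }\Phi\ \Longrightarrow\ p/f\equiv0\mbox{ on }\Phi.
$$
Taking $f=1$, we see that $p$ vanishes on all blocking fibres. Also, a fibre contained in a blocking fibre is blocking.\medskip

\noindent{\bf Claim. }{\it Let $\Psi$ be either $Z$ or a fibre. Suppose that some $w\in K$ takes both signs on $\Psi$, and that $w$ and $p/w$ are finite on $\Psi$. Then, $\Psi$ contains a blocking fibre.}\medskip

For all sufficiently large $b$, the restrictions $\Psi\to\pi_b(\Psi)$ form a $\sigma$-system of open mappings, whose fibres are fibres in $Z$. Consider the nonempty open subsets
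$$
\Psi^\pm=\left\{x\in\Psi\mid\pm(wq^2)(x)\in(0,\infty)\ \mbox{ for some }q\in K^*\right\}.
$$
They are disjoint, because a square cannot take a negative value. Since each function $wq^2$ factors through some $\pi_b$, Lemma \ref{reflect} gives an index $b$ and a $b$-saturated subset $\Psi'\subset\Psi^+$ with $\pi_b(\Psi')$ dense in $\pi_b(\Psi^+)$. The open set $\pi_b(\Psi^-)$ is disjoint from $\pi_b(\Psi')$, and hence from $\pi_b(\Psi^+)$.

The connected space $\pi_b(\Psi)$ is not the union of these two disjoint open sets. Thus, some fibre $\Phi\subset\Psi$ of $\pi_b$ meets neither $\Psi^+$ nor $\Psi^-$. For every $q\in K^*$, the function $wq^2$ takes values in $\{0,\infty\}$ on $\Phi$, so that it is constant there. In particular, $w\equiv0$ on $\Phi$. If $f\in K$ does not vanish at some point of $\Phi$, then $w/f^2$ vanishes at that point, and hence on the whole of $\Phi$. Therefore,
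$$
(p/f)^2=p\cdot(p/w)\cdot(w/f^2)\equiv0\quad\mbox{on }\Phi.
$$
This proves the claim.\medskip

Fix $a$ such that $p$ factors through $\pi_a$. Let $\Delta\subset B_a$ be the set of points whose preimage contains a blocking fibre. The claim, for $\Psi=Z$ and $w=p$, shows that $\Delta\ne\emptyset$. Let us prove that every $y\in\overline\Delta$ is an interior point of $\Delta$.

Take a sequence $y_n\to y$ in $\Delta$ and blocking fibres $\Phi_n$ over $y_n$. After shrinking them, we may assume that $\Phi_n=\pi_b^{-1}(z_n)$ for a single index $b\ge a$. After passing to a subsequence, we may assume that $z_n$ converges to some $z\in B_b$, lying over $y$.

The fibre $\Phi=\pi_b^{-1}(z)$ has more than one point. Take $w\in K$ which is finite on $Z$ and takes both signs on $\Phi$. Since $\pi_b$ is open, $w$ takes both signs on all fibres over a neighbourhood of $z$. Hence, $p/w\equiv0$ on $\Phi_n$ for large $n$. Using again that $\pi_b$ is open, we deduce that $p/w\equiv0$ on $\Phi$. Since $\pi_b$ is closed, $p/w$ is finite on all fibres over a neighbourhood of $z$.

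Thus, the claim applies to all fibres of $\pi_b$ over some open neighbourhood $V$ of $z$. It follows that $\Delta$ contains the open neighbourhood $\pi_a(\pi_b^{-1}(V))$ of $y$.

We have shown that $\Delta$ is nonempty, open and closed. Since $B_a$ is connected, $\Delta=B_a$. As $p$ factors through $\pi_a$ and vanishes on all blocking fibres, it vanishes on $Z$. This is a contradiction.
\end{proof}

Local connectedness cannot be omitted, because all Cantor cubes are openly generated and realizable \cite{Os}.

\subsection{Dimension one}

\begin{corollary}\label{curves}
A locally connected, openly generated compactum of dimension at most one is realizable if and only if it is metrizable.
\end{corollary}

\begin{proof}
By Theorem \ref{metrization}, we need only realize a metrizable compactum $X$ with $\dim X\le1$. This is a general position argument in the completely metrizable space of continuous mappings $\varphi\colon X\to\R^\N$.

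Let $P,Q\in\Q[t_1,\dots,t_n]$ be coprime. Their common zero set $V\subset\R^n$ is empty or has dimension at most $n-2$. Every continuous mapping $X\to\R^n$ can be approximated by one which factors through a one-dimensional nerve, and has its image in a finite union $\Gamma$ of segments. The semialgebraic set of differences $V-\Gamma$ has empty interior, so that arbitrarily small translations move $\Gamma$ away from $V$. Hence, the mappings $\varphi$ for which $P\circ\varphi$ and $Q\circ\varphi$ have no common zero form a dense open set.

For two disjoint closed subsets of $X$, the mappings $\varphi$ which give them disjoint images form a dense open set too, because we may modify a remote coordinate. Countably many conditions of this type ensure injectivity.

By Baire's theorem, there is an injective $\varphi$ which satisfies the first condition for all coprime pairs. For $r=P/Q\in K=\Q(t_1,t_2,\dots)$ in lowest terms, the formula
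$$
\xi_x(r)=P(\varphi(x))/Q(\varphi(x))\in\Rb
$$
defines a continuous function of $x$. The localization of $\Q[t_1,t_2,\dots]$ at the kernel of evaluation at $\varphi(x)$ contains $r$ or $1/r$, for every $r\ne0$. Thus, it is a valuation ring, and $\xi_x$ is an $\R$-place. We obtain a continuous injection $X\to M(K)$, and Theorem \ref{closed} applies.
\end{proof}

\end{document}
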